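\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={140mm,215mm},centering]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Knotted and non-smoothable immersed spheres in the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find infinitely many isotopy classes of locally flat immersed spheres in $S^4$ with two double points and infinite cyclic knot group, which settles a problem left open by Conway and Miller. Spheres with this group whose double points all have the same sign are classified by definite hermitian forms over $\Z[\Z]$, and only the standard one is smoothable. We also construct a non-smoothable immersed sphere in $S^4$ with a single double point, and a non-smoothable embedded sphere in $\CP^2$.
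\end{abstract}

\maketitle

\section{Introduction}

We show that the \emph{knot group} does not detect the unknot among immersed spheres in the 4-sphere, and we determine exactly how many double points are needed for this to happen.

Our starting point is a computation of Cha, Orr and Powell~\cite{COP}. Write $\Lambda=\Z[t,t^{-1}]$ and $z=(1-t)(1-t^{-1})$. Suppose that a knot $K$ is unknotted by crossing changes, and consider the immersed disc in $D^4$ which they trace out. The second homotopy group of its exterior has a basis of spheres, made by surgering the Clifford tori of the double points with accessory discs. In this basis the intersection form is
\begin{equation}\label{eq:COP}
z\Psi, \qquad \Psi=E+z\Theta .
\end{equation}
Here $E$ is the diagonal matrix of signs of the double points, and $\Theta$ records the intersections and the twisting of the accessory discs. The matrix $\Psi$ presents the Blanchfield form of~$K$.

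We apply this when the Blanchfield form is trivial. Then the disc can be closed up to a sphere, and $\Psi$ is unimodular. Although $\Psi$ now says nothing about the abelian invariants of $K$, it turns out to carry a great deal of information about the sphere.

\subsection{The unknotting problem for immersed spheres}

Surfaces will be oriented and locally flat, and immersions will have only transverse double points. We call two immersed spheres \emph{isotopic} if a topological ambient isotopy takes one to the other. A sphere is \emph{smoothable} if it is isotopic to a smoothly immersed sphere.

\begin{definition}
A \emph{$\Z$-sphere} is an immersed sphere $S\subset S^4$ with $\pi_1(S^4\sm S)\cong\Z$. It is \emph{standard} if it is isotopic to the result of adding local double points to the unknotted sphere.
\end{definition}

The next theorem combines \cite[Theorem~11.7A]{FQ} and \cite[Theorem~1.2]{CM}.

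\begin{theorem}[Conway, Freedman, Miller, Quinn]\label{thm:known}
A $\Z$-sphere with at most one double point is standard.
\end{theorem}

Embedded surfaces of higher genus with knot group $\Z$ are unknotted as well. This is due to Conway and Powell~\cite{CP} for genus at least three, and to a recent preprint of Conway for genus one and two; see the account in~\cite{Jab}. Conway and Miller proved that an immersed surface with knot group $\Z$ is standard if and only if its exterior has the standard intersection form~\cite[Theorem~1.1]{CM}. They left open whether this is always so. Our main result says that it is not, and that Theorem~\ref{thm:known} is optimal.

\begin{theorem}\label{thm:main}
For every $c\ge2$ there are infinitely many pairwise non-isotopic $\Z$-spheres in $S^4$ with exactly $c$ double points, all positive. None of these spheres is smoothable.
\end{theorem}

In fact we describe all spheres of this type. By Lemma~\ref{lem:z}, the exterior of any $\Z$-sphere $S$ has intersection form $z\Psi_S$, for a unimodular hermitian form $\Psi_S$ over $\Lambda$. Let $I_c$ denote the form given by the identity matrix of size $c$.

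\begin{theorem}\label{thm:class}
The assignment $S\mapsto\Psi_S$ is a bijection from the isotopy classes of $\Z$-spheres with $c$ double points, all positive, to the isometry classes of unimodular hermitian forms $\Psi$ over $\Lambda$ with $\Psi(1)\cong I_c$.
\end{theorem}

It was known that only finitely many such spheres share a given form~\cite[Theorem~1.6]{CM}. For smooth spheres the unknotting problem has the opposite answer, at least up to topological isotopy.

\begin{theorem}\label{thm:smooth}
A $\Z$-sphere whose double points all have the same sign is smoothable if and only if it is standard.
\end{theorem}

\subsection{Hermitian forms of rank two}

Hambleton and Teichner~\cite{HT} found a definite unimodular form of rank four over $\Lambda$ which is not extended from $\Z$. Friedl, Hambleton, Melvin and Teichner~\cite{FHMT} applied Donaldson's theorem to finite covers to show that no smooth closed 4-manifold with fundamental group $\Z$ realises it. That form would suffice for a non-standard $\Z$-sphere with four double points. We know of no earlier example of smaller rank. Forms of rank one are $(\pm1)$, so the following is best possible.

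\begin{theorem}\label{thm:rank2}
For $k\ge1$ let $\sigma=t^k-t^{-k}$. The hermitian matrix
\[
\Psi_k=\begin{bmatrix}2-\sigma^2&7+5\sigma\\ 7-5\sigma&25\end{bmatrix}
\]
has determinant $1$ and is not extended from $\Z$. For each $c\ge2$, the forms $\Psi_k\oplus I_{c-2}$ lie in infinitely many isometry classes.
\end{theorem}

The construction is a polynomial version of Kneser's method of neighbouring lattices~\cite{Kne}. Parimala~\cite{Par} discovered the analogous failure of extension for definite forms over $\mathbb R[x,y]$.

\begin{corollary}\label{cor:closed}
For every $c\ge2$ there are infinitely many closed oriented topological 4-manifolds with fundamental group $\Z$, with $b_2=c$ and with vanishing Kirby--Siebenmann invariant, which are not smoothable and do not have $S^1\times S^3$ as a connected summand.
\end{corollary}

\subsection{Smoothing spheres with one double point}

Conway and Galvin~\cite{CG} recently constructed non-smoothable non-orientable surfaces embedded in $S^4$, answering Question~4.32 of the K3 problem list. For spheres, Theorem~\ref{thm:main} gives examples with two double points, and Theorem~\ref{thm:known} rules out fewer when the group is $\Z$. With a larger group we can remove one more double point. Let $Q_8$ be the quaternion group of order eight.

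\begin{theorem}\label{thm:one}
There is a non-smoothable immersed sphere in $S^4$ with exactly one double point. There is also a locally flat embedded sphere in $\CP^2$ which is not smooth in any smooth structure on $\CP^2$. Both have knot group $Q_8\rtimes\Z$.
\end{theorem}

By contrast, spheres in $\CP^2$ with abelian knot group are all smoothable~\cite{CO}. Surgery on the manifold of \cite{FHMT} yields a non-smoothable sphere in a connected sum of four copies of $\CP^2$.

\subsubsection*{Limits of the method}
Our examples depend on a definite intersection form, and the signature of that form comes from the double points. So the method does not decide whether a non-smoothable \emph{embedded} sphere exists in $S^4$. Nor do we treat immersed surfaces of positive genus, or classify $\Z$-spheres with double points of both signs. If there are at least three double points of each sign, then $\Psi_S$ is extended from $\Z$ by \cite[Corollary~3]{HT}, and $S$ is standard by \cite[Theorem~1.1]{CM}.

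\subsection*{Organisation of the paper}

Section~\ref{sec:form} defines $\Psi_S$. Section~\ref{sec:construct} builds a sphere with a prescribed form out of crossing changes. Section~\ref{sec:class} studies the boundary of the exterior and proves Theorem~\ref{thm:class}. Section~\ref{sec:algebra} contains the algebra, including Theorem~\ref{thm:rank2}. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:main} and~\ref{thm:smooth} and Corollary~\ref{cor:closed}. Section~\ref{sec:one} proves Theorem~\ref{thm:one}.

\section{The intersection form of an immersed sphere exterior}\label{sec:form}

We use the following standard facts. An immersed sphere $S\subset S^4$ has a regular neighbourhood $N$, which is a self-plumbed disc bundle, and this structure is unique up to ambient isotopy \cite[Section~9.3]{FQ}. The Euler number of the bundle is $-2$ times the signed count of double points. If $M$ is a closed oriented 4-manifold with $\pi_1(M)=\Z$, then $H_2(M;\Lambda)$ is free of rank $b_2(M)$ and its intersection form is unimodular \cite[Section~10.7]{FQ}. Finitely generated projective $\Lambda$-modules are free~\cite{Swa}.

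Let $W=W_S$ be the closure of $S^4\sm N$. A double point of sign $\pm$ has a ball neighbourhood which meets $S$ in the cone on a Hopf link. Replace the ball by the disc bundle over $S^2$ of Euler number $\pm1$, and replace the cone by two oppositely oriented fibres. Doing this at every double point gives a null-homologous embedded sphere $\widehat S$ in a connected sum $X$ of copies of $\pm\CP^2$. We call $\widehat S$ the \emph{blow-up} of $S$, and we write $\widehat W$ for its exterior. Surgery on $\widehat S$ gives a closed 4-manifold
\[
M_S=\widehat W\cup (D^3\times S^1).
\]
If $S$ is smoothable, then so is $M_S$.

For a $\Z$-sphere, let $t$ be the class of the positive meridian, and let $\Psi_S$ be the intersection form on $H_2(M_S;\Lambda)$. Here is the closed version of~\eqref{eq:COP}.

\begin{lemma}\label{lem:z}
Let $S$ be a $\Z$-sphere with $c$ double points. Then $\pi_1(M_S)=\Z$, and inclusion identifies $H_2(W;\Lambda)$ with $(1-t)H_2(M_S;\Lambda)$. Hence the intersection form of $W$ is isometric to $z\Psi_S$. Moreover $\Psi_S(1)$ is isometric to the diagonal matrix of signs of the double points.
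\end{lemma}

\begin{proof}
We obtain $\widehat W$ from $W$ by gluing one copy of $S^1\times D^2\times I$ to a thickened Clifford torus $T^2\times I\subset\partial W$ for each double point. The curve $\partial D^2$ is the difference of the meridians of the two sheets, and the core $S^1$ represents $t^{\pm1}$. So $\pi_1(\widehat W)=\pi_1(M_S)=\Z$. The homology $H_*(\widehat W,W;\Lambda)$ is $(\Lambda/(1-t))^c$, concentrated in degree two. As $H_1(W;\Lambda)=0$, there is an exact sequence
\[
0\to H_2(W;\Lambda)\to H_2(\widehat W;\Lambda)\to\Z^c\to0 .
\]
The homology $H_*(M_S,\widehat W;\Lambda)$ is $\Z$, concentrated in degree three. The map to it from $H_3(M_S;\Lambda)$ is dual to the restriction $H^1(M_S;\Lambda)\to H^1(S^1;\Lambda)$, which is an isomorphism. Therefore $H_2(\widehat W;\Lambda)\cong H_2(M_S;\Lambda)$.

An Euler characteristic count gives $b_2(M_S)=c$, so this module is $\Lambda^c$. Any surjection $\Lambda^c\to\Z^c$ has kernel $(1-t)\Lambda^c$, which proves the assertion about $H_2(W;\Lambda)$. Finally, surgery on a null-homologous sphere does not alter the integral intersection form, so $\Psi_S(1)$ is the form of $X$.
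\end{proof}

In particular the isometry class of $\Psi_S$ is an isotopy invariant. The blow-up of a standard sphere is unknotted in $X$, so in that case $\Psi_S$ is diagonal with entries $\pm1$.

\section{Construction of an immersed sphere with a given form}\label{sec:construct}

We read \eqref{eq:COP} backwards, starting from a matrix and producing crossing changes. Realisation arguments of this kind go back to Levine~\cite{Lev}; for crossing changes see also Borodzik and Friedl~\cite{BF}. We write $A^*=\ol A^T$, where $\ol t=t^{-1}$.

\begin{lemma}\label{lem:normal}
A hermitian matrix $\Psi$ over $\Lambda$ with $\Psi(1)\cong I_c$ is congruent to $I_c+z\Theta$ for some hermitian matrix $\Theta$.
\end{lemma}

\begin{proof}
Change basis over $\Z$ so that $\Psi(1)=I_c$. Modulo $z$ we have $(t-1)^2\equiv0$ and $t^{-1}-1\equiv-(t-1)$. So $\Psi\equiv I_c+(t-1)(R-R^T)$ for a strictly upper triangular integer matrix $R$. The matrix $P=I_c-(t-1)R$ is invertible over $\Lambda$, and $P\Psi P^*\equiv I_c$ modulo $z$.
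\end{proof}

Let $U\subset S^3$ be the unknot. A \emph{crossing disc} is an embedded disc which meets $U$ transversely in two points of opposite sign. Its boundary lifts to the infinite cyclic cover of $S^3\sm U$.

\begin{lemma}\label{lem:discs}
For every $c\times c$ hermitian matrix $\Theta$ over $\Lambda$ there are disjoint crossing discs whose boundaries $\gamma_1,\dots,\gamma_c$, each with framing $+1$, have equivariant linking matrix $I_c+z\Theta$.
\end{lemma}

\begin{proof}
Think of each crossing disc as two small discs, each meeting $U$ once, joined by a band in $S^3\sm U$. Begin with discs for which $U\cup\gamma_1\cup\dots\cup\gamma_c$ is an unlink. The linking matrix is then $I_c$.

The curve $\gamma_i$ runs along one edge of its band, circles $U$ once, and returns along the other edge. So in a lift of $\gamma_i$, the two edges lie in adjacent sheets of the cover and have opposite orientations. Now lead the $i$th band around $U$ any number of times and pass it through the $j$th band. This amounts to four crossing changes. For $i\ne j$ it adds $\pm t^kz$ to the $(i,j)$-entry, and for $i=j$ it adds $\pm(t^k+t^{-k})z$ to the diagonal entry. Every sign and every $k$ can be obtained.

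Inserting a full twist in the $i$th band is a crossing change between its two edges. This adds $\mp(t+t^{-1})$ and an integer to the diagonal entry. Since we keep the framing equal to $+1$, the value at $t=1$ is unchanged, so the total added is $\pm z$. These moves generate all matrices $z\Theta$.
\end{proof}

\begin{proposition}\label{prop:realise}
Every unimodular hermitian form $\Psi$ with $\Psi(1)\cong I_c$ is isometric to $\Psi_S$ for a $\Z$-sphere $S$ with $c$ double points, all positive.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:normal} and~\ref{lem:discs}, we may assume that $\Psi$ is the linking matrix of the boundaries $\gamma_i$ of disjoint crossing discs. Surgery on the $\gamma_i$ changes $c$ crossings of $U$ and yields a knot $K\subset S^3$. Its Alexander module is presented by $\Psi$, and so vanishes.

Let $D\looparrowright D^4$ be the union of a standard disc for $U$ with the trace of the crossing changes, so that $\partial D=K$. The exterior of $D$ is built from $S^1\times D^3$ by attaching 2-handles, and it has fundamental group $\Z$ \cite[Section~6]{COP}. The blow-up of $D$ is the standard disc for $U$, viewed inside $D^4$ with $(+1)$-framed 2-handles attached along the $\gamma_i$. Hence the double points of $D$ are positive, and the exterior of the blow-up has intersection form $\Psi$.

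By Freedman's theorem \cite[Theorem~11.7B]{FQ}, $K$ bounds a locally flat disc $D'$ in a second 4-ball whose exterior is a homotopy circle. Put $S=D\cup D'$. This is a $\Z$-sphere, by the Seifert--van Kampen theorem. The exteriors of $K$ and of $D'$ have no homology with $\Lambda$ coefficients in positive degrees. The Mayer--Vietoris sequence now gives $\Psi_S\cong\Psi$.
\end{proof}

\section{Isometries of the boundary and proof of Theorem~\ref{thm:class}}\label{sec:class}

For the uniqueness statement we use the following case of \cite[Theorem~1.10]{CP}. Recall that the intersection form of a manifold $W$ as below presents the Blanchfield form on $H_1(\partial W;\Lambda)$. So an isometry of intersection forms induces an isometry of Blanchfield forms.

\begin{theorem}[Conway, Powell]\label{thm:CP}
Let $W$ and $W'$ be compact spin 4-manifolds with fundamental groups identified with $\Z$. Suppose that their boundaries are connected, have fundamental groups surjecting onto $\Z$, and have torsion first homology with $\Lambda$ coefficients. Let $f\colon\partial W\to\partial W'$ be an orientation-preserving homeomorphism commuting with the maps to $\Z$, and let $F$ be an isometry of the intersection forms of $W$ and $W'$. If $f$ and $F$ induce the same map $H_1(\partial W;\Lambda)\to H_1(\partial W';\Lambda)$, then $f$ extends to a homeomorphism $W\to W'$.
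\end{theorem}

Fix a $\Z$-sphere $S$ with double points $p_1,\dots,p_c$, all positive. Put $Y=\partial W=\partial N$, let $\varphi\colon H_1(Y)\to\Z$ be induced by the inclusion into $W$, and let $A=H_1(Y;\Lambda)$. Call a homeomorphism of $(N,S)$ \emph{admissible} if it preserves the orientations of $N$ and $S$ and its restriction to $Y$ preserves $\varphi$.

\begin{proposition}\label{prop:boundary}
Every isometry of the Blanchfield form on $A$ is induced by an admissible homeomorphism.
\end{proposition}

\begin{proof}
We first describe the isometries. By Lemma~\ref{lem:z} we have $A\cong(\Lambda/z)^c$, and $z$ times the Blanchfield form is given by $\pm\Psi_S^{-1}$ modulo $z$. Setting $t=1$ gives a form $q$ on $V=A/(t-1)A$, with $q\cong I_c$ after a change of overall sign. Since $z$ is a unit times $(t-1)^2$, multiplication by $t-1$ identifies $V$ with the kernel of $t-1$ on $A$.

An isometry of $A$ induces an isometry of $q$. An automorphism which induces the identity on $V$ has the form
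\begin{equation}\label{eq:theta}
x\longmapsto x+(t-1)\theta(x),\qquad\theta\in\Hom(V,V).
\end{equation}
Because $t^{-1}-1\equiv-(t-1)$ modulo $z$, it is an isometry exactly when $\theta$ is self-adjoint for $q$. Composing two such automorphisms adds their maps $\theta$.

Next consider the Wang sequence
\[
H_2(Y;\Lambda)\to H_2(Y)\xrightarrow{\ \delta\ }A\xrightarrow{t-1}A\to H_1(Y)\xrightarrow{\ \varphi\ }\Z\to0 .
\]
It identifies $V$ with $\ker\varphi$. This group surjects onto $H_1(N)=H_1(S)\cong\Z^c$, so $V=H_1(S)$. A basis is given by double point loops $\ell_1,\dots,\ell_c$. A surface dual to $\varphi$ lifts to the cover, so $\delta$ factors through $H^1(Y)/\langle\varphi\rangle=\Hom(V,\Z)$. By counting ranks, $\delta$ induces an isomorphism
\begin{equation}\label{eq:delta}
\Hom(V,\Z)\cong\ker(t-1\colon A\to A).
\end{equation}

Now we construct homeomorphisms. A simple closed curve $\gamma$ in the domain sphere, disjoint from the plumbing regions, has a torus $T_\gamma\subset Y$ lying over it. Any Dehn twist along $T_\gamma$ extends to a homeomorphism of $(N,S)$.

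\smallskip
\emph{Step 1: correcting $\varphi$.}
Let $\gamma$ enclose one preimage of $p_i$ and no other preimage of a double point. The twist along $T_\gamma$ in the fibre direction adds a meridian to a push-off of $\ell_i$, and fixes the homology classes of the meridian and of the other push-offs. So by composing with such twists, we can change the values of $\varphi$ on the push-offs arbitrarily, without affecting the induced map on $H_1(S)$.

\smallskip
\emph{Step 2: isometries of $q$.}
Any permutation of the $2c$ preimages of double points which respects their pairing is induced by an orientation-preserving homeomorphism of the sphere. Since all the plumbings have the same sign, this is covered by an orientation-preserving homeomorphism of $(N,S)$. By Step~1 we can make it admissible. Thus all signed permutations of the $\ell_i$ are realised. They must preserve $q$, so the $\ell_i$ form an orthonormal basis, and we have realised every isometry of $q$.

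\smallskip
\emph{Step 3: the maps \eqref{eq:theta}.}
Let $\gamma$ enclose either just one preimage of $p_i$, or just one preimage of $p_i$ and one of $p_j$. Intersection with $T_\gamma$ defines $\omega\in\Hom(V,\Z)$, equal to $\pm\ell_i^*$ or to $\pm\ell_i^*\pm\ell_j^*$. Let $\gamma'\subset T_\gamma$ be a section over $\gamma$ with $\varphi(\gamma')=0$. The twist along $T_\gamma$ in the direction $\gamma'$ is admissible. The preimage of $T_\gamma$ in the infinite cyclic cover is a single cylinder, so the twist acts on $A$ by
\[
x\longmapsto x\pm\omega(x)[\gamma'] .
\]
Here $[\gamma']=\pm\delta[T_\gamma]$. As $\omega$ is primitive, \eqref{eq:delta} shows that $[\gamma']=(t-1)v$ for a primitive $v\in V$. The map $\theta=\pm\omega(\cdot)v$ is self-adjoint, so $v$ is the $q$-dual of $\pm\omega$. Hence $\theta$ has matrix $\pm\omega^T\omega$ in the basis $\ell_i$. These matrices generate the additive group of symmetric integer matrices. Together with Step~2, this realises all isometries.
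\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The map is well defined by Lemma~\ref{lem:z} and onto by Proposition~\ref{prop:realise}. Suppose that $\Psi_S\cong\Psi_{S'}$. By Lemma~\ref{lem:z} there is an isometry $F$ between the intersection forms of the exteriors $W$ and $W'$. These exteriors are spin, since they lie in $S^4$.

The neighbourhoods $N$ and $N'$ are plumbings with the same Euler number and the same signs, so there is an orientation-preserving homeomorphism $(N,S)\to(N',S')$. By Step~1 above, we can arrange that its restriction $f$ to the boundary commutes with the maps to $\Z$. By Proposition~\ref{prop:boundary}, we can arrange further that $f$ and $F$ induce the same map on $A$. Theorem~\ref{thm:CP} then gives an orientation-preserving homeomorphism $(S^4,S)\to(S^4,S')$. Such a homeomorphism of $S^4$ is isotopic to the identity~\cite{Qui}.
\end{proof}

\section{Definite hermitian forms}\label{sec:algebra}

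For row vectors $u,v\in\Lambda^r$ write $u\cdot v=\sum u_iv_i$ and $\Psi(u,v)=u\Psi v^*$. Let $\|u\|^2$ be the sum of the squares of all the coefficients of $u$. This is the constant term of $u\cdot\ol u$.

Call a unimodular form $\Psi$ \emph{positive} if $\Psi(1)$ is positive definite. By continuity, $\Psi(\zeta)$ is then positive definite for every $\zeta\in S^1$. Let $\Psi^{(n)}$ be the integral lattice $(\Lambda/(t^n-1))^r$, with pairing the coefficient of $1$ in $\Psi(u,v)$ modulo $t^n-1$. If $\Psi$ is the form of a closed manifold with fundamental group $\Z$, then $\Psi^{(n)}$ is the integral intersection form of its $n$-fold cyclic cover.

\subsection{Vectors of norm one in finite covers}

The use of finite covers is taken from~\cite{FHMT}. The last assertion of the next lemma underlies Kawauchi's splitting theorem for definite 4-manifolds~\cite{Kaw}; we give a direct proof.

\begin{lemma}\label{lem:descent}
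Let $\Psi$ be positive. For all sufficiently large $n$, if $\Psi^{(n)}$ has a vector of norm one then $\Psi(v,v)=1$ for some $v\in\Lambda^r$. If every $\Psi^{(n)}$ is diagonalisable over $\Z$, then $\Psi\cong I_r$.
\end{lemma}

\begin{proof}
Choose $b>0$ such that all eigenvalues of all $\Psi(\zeta)$ are at least $b$, and let $d$ bound the absolute values of the exponents in the entries of $\Psi$. Let $u$ have norm one in $\Psi^{(n)}$. Averaging over the $n$th roots of unity gives $b\|u\|^2\le1$. So at most $1/b$ of the $n$ powers of $t$ occur in $u$.

If $n\ge(d+1)/b$, then some $d$ cyclically consecutive powers do not occur. Cutting at this gap lifts $u$ to $v\in\Lambda^r$, whose exponents differ by at most $n-d-1$. The exponents in $\Psi(v,v)$ have absolute value less than $n$, so its constant term is $1$.

The constant term of $\Psi$ is a positive definite integral form on $\Lambda^r$. For $j\ne0$, the vectors $v$ and $t^jv$ have norm one in it and differ even up to sign, so they are orthogonal. This says that $\Psi(v,v)=1$.

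For the last assertion, split off $v$ and induct. The complement of $v$ is free and positive, and its lattices are diagonalisable, being complements of orthonormal vectors in diagonal lattices.
\end{proof}

\subsection{Lattices without short vectors}

The following estimate is used for both families of examples.

\begin{lemma}\label{lem:short}
Let $p$ be a prime and let $\sigma=t^k-t^{-k}$ with $k\ge1$. Let $a',a''\in\Z^r$, and suppose that $p$ divides neither $a'\cdot a''$ nor any coordinate of $a'$. Put $a=a'+p\sigma a''$. If a nonzero vector $u\in\Lambda^r$ satisfies
\[
u\equiv\xi a'\pmod p\ \text{ for some }\xi\in\Lambda,\qquad u\cdot\ol a\equiv0\pmod{p^2},
\]
then $\|u\|^2>p^2$.
\end{lemma}

\begin{proof}
Suppose first that $\xi\equiv0$ modulo $p$. Then $u=pu'$ with $u'\cdot a'\equiv0$ modulo $p$. No coordinate of $a'$ is divisible by $p$, so $\|u'\|^2\ne1$, and we are done.

Otherwise, let $t^n$ be the highest power whose coefficient $\xi_n$ in $\xi$ is not divisible by $p$. Write $u=\sum_ju^{(j)}t^j$ with $u^{(j)}\in\Z^r$. Since $\ol\sigma=-\sigma$, the hypotheses give
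\[
u\cdot a'\equiv p\,\sigma\xi\,(a'\cdot a'')\pmod{p^2}.
\]
The coefficient of $t^{n+k}$ on the right is $p\,\xi_n(a'\cdot a'')$, which is nonzero modulo $p^2$. So $u^{(n+k)}\ne0$. On the other hand $u^{(n+k)}$ is divisible by $p$, by the choice of $n$. It therefore contributes at least $p^2$ to $\|u\|^2$, and $u^{(n)}\ne0$ contributes something more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank2}]
We have $\det\Psi_k=25(2-\sigma^2)-(49-25\sigma^2)=1$. Setting $\sigma=0$ gives a positive definite unimodular integer matrix of size two, which is congruent to $I_2$. So $\Psi_k(1)\cong I_2$, and also $\Psi_k^{(k)}$ is diagonalisable.

Given $v=(\xi,\eta)\ne0$, put $u=(\xi,\,(7+5\sigma)\xi+25\eta)$. Expanding shows that
\[
u\cdot\ol u=25\,\Psi_k(v,v).
\]
Take $p=5$, $a'=(1,7)$ and $a''=(0,1)$. Then $u\equiv\xi a'$ modulo $5$, and $u\cdot\ol a\equiv(50-25\sigma^2)\xi\equiv0$ modulo $25$. By Lemma~\ref{lem:short}, $\Psi_k(v,v)\ne1$. If $\Psi_k$ were extended from $\Z$, it would be isometric to $I_2$, which is therefore impossible.

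By Lemma~\ref{lem:descent}, there is an integer $n(k)$ such that $\Psi_k^{(n)}$ has no vector of norm one for $n\ge n(k)$. For such $n$ the lattice $(\Psi_k\oplus I_{c-2})^{(n)}$ is not diagonalisable, whereas $(\Psi_n\oplus I_{c-2})^{(n)}$ is. So any increasing sequence $k_1<k_2<\cdots$ with $k_{j+1}\ge n(k_j)$ gives pairwise non-isometric forms.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:smooth}}\label{sec:proofs}

Donaldson's theorem states that a definite intersection form of a smooth closed oriented 4-manifold is diagonalisable over $\Z$, whatever the fundamental group~\cite{Don}. Applying it to all finite cyclic covers, and then using Lemma~\ref{lem:descent}, we obtain the following.

\begin{lemma}\label{lem:donaldson}
Let $M$ be a smooth closed oriented 4-manifold with $\pi_1(M)=\Z$ and with positive definite integral intersection form. Then its intersection form over $\Lambda$ is isometric to $I_{b_2(M)}$.
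\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Standard spheres are smoothable. Conversely, let $S$ be smooth. After a reflection of $S^4$ if necessary, its $c$ double points are positive. The manifold $M_S$ is smooth, so $\Psi_S\cong I_c$ by Lemmas~\ref{lem:z} and~\ref{lem:donaldson}. By Theorem~\ref{thm:class}, $S$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:closed}]
Apply Proposition~\ref{prop:realise} to the forms $\Psi_{k_j}\oplus I_{c-2}$ from the proof of Theorem~\ref{thm:rank2}. The resulting spheres $S_j$ have pairwise non-isometric forms, so they are pairwise non-isotopic. None of these forms is $I_c$, since each has a non-diagonalisable lattice $\Psi^{(n)}$. By Lemma~\ref{lem:donaldson}, no $M_{S_j}$ is smoothable, and hence no $S_j$ is.

The manifolds $M_{S_j}$ are distinguished by the integral forms of their finite covers. They have no summand $S^1\times S^3$, because their forms over $\Lambda$ are not extended from $\Z$. Each is obtained by surgery from a connected sum of copies of $\CP^2$, so its Kirby--Siebenmann invariant vanishes.
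\end{proof}

\section{A non-smoothable sphere with one double point}\label{sec:one}

With a single double point and group $\Z$, the form has rank one and there is no room for Lemma~\ref{lem:short}. We make room by choosing a knot group whose rational group ring has a $3\times3$ matrix ring as a factor.

\subsection{The group and the initial sphere}

Let $\Sigma\subset S^4$ be the 3-twist spun trefoil. By Zeeman~\cite{Zee}, it is fibred, with fibre a punctured $S^3/Q_8$ and monodromy of order three. So its group is $G=Q_8\rtimes\langle t\rangle$, where $t$ is a meridian and $t^3$ is central. Conjugation by $t$ permutes the three nontrivial characters $Q_8\to\{\pm1\}$ cyclically. Surgery on $\Sigma$ gives a mapping torus $M_0$ of $S^3/Q_8$. Its second homotopy group, Euler characteristic and signature all vanish.

Fix a nontrivial character $\chi$, and put
\[
\eps=\tfrac18\sum_{g\in Q_8}\chi(g)g\in\Q G,\qquad\Gamma=\Z[t^3,t^{-3}].
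\]
Then $\eps=\ol\eps=\eps^2$, and $\eps t^i\eps=0$ unless $3$ divides $i$. The $\Gamma$-module $\eps\Z G$ is free on $\eps,\eps t,\eps t^2$. For $w=(w_0,w_1,w_2)\in\Gamma^3$ write $[w]=\sum w_i\eps t^i$. Then
\begin{equation}\label{eq:bracket}
[w]\,\ol{[w']}=(w\cdot\ol{w'})\,\eps,\qquad [w]\,\eps=w_0\eps .
\end{equation}

Add one local positive double point to $\Sigma$. Call the result $S_0$, and let $W_0$ be its exterior. Then $\pi_1(W_0)=G$ and $M_{S_0}=M_0\#\CP^2$. Set
\[
W_1=W_0\#(S^2\times S^2)\ \subset\ M_1=M_0\#\CP^2\#(S^2\times S^2).
\]
The left $\Z G$-module $\pi_2(M_1)$ is free on classes $e,x,y$. Their intersection numbers are $\lambda(e,e)=\lambda(x,y)=\lambda(y,x)=1$, with all others zero. The classes $x$ and $y$ come from $W_1$. So does
\[
s=(1-t)e,
\]
by Lemma~\ref{lem:z} applied to the standard summand of $S_0$. This is the sphere obtained from the Clifford torus in~\cite{COP}, with self-intersection $z$.

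\subsection{Construction of the sphere}

Let $p=73$. Since $9^2-9+1=73$, Hensel's lemma provides an integer $m\equiv9\pmod p$ with $m^2-m+1\equiv0\pmod{p^2}$. Put $\sigma=t^3-t^{-3}$ and $\kappa=m+p\sigma$, and define
\[
a=(1,\kappa-1,-\kappa)=a'+p\sigma a'',\qquad a'=(1,m-1,-m),\quad a''=(0,1,-1).
\]
Modulo $p$ we have $a'\equiv(1,8,-9)$ and $a'\cdot a''\equiv17$. So these vectors satisfy the hypotheses of Lemma~\ref{lem:short}. Moreover
\begin{equation}\label{eq:beta}
a\cdot\ol a=2p\beta,\qquad\text{where}\quad \beta=\frac{m^2-m+1}{p}-p\sigma^2\in p\Gamma,\quad\ol\beta=\beta .
\end{equation}
Both $8\eps$ and $(p-1)\eps$ lie in $\Z G$. We can therefore define a class in $\pi_2(W_1)$ by
\[
f=8\eps(1+\kappa t)\,s-64\beta\eps\,x+\big(1+(p-1)\eps\big)\,y .
\]
Since $\eps(1+\kappa t)(1-t)=[a]$, the coefficient of $e$ in the image of $f$ in $\pi_2(M_1)$ is $8[a]$.

\begin{lemma}\label{lem:f}
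We have $\lambda(f,f)=0$, and $\lambda(f,f')=1$ for some $f'\in\pi_2(W_1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:bracket} and \eqref{eq:beta}, $\lambda(f,f)=64(a\cdot\ol a)\eps-2\cdot64p\beta\eps=0$.

The values of $\lambda(f,\cdot)$ on $\pi_2(W_1)$ form a right ideal $J\subset\Z G$. It contains
\[
\lambda(f,x)=1+(p-1)\eps\qquad\text{and}\qquad\lambda(f,s)=8[a](1-t^{-1}).
\]
Multiplying the first by $p-(p-1)\eps$ shows that $p\in J$, so we may work modulo $p$, where $8$ is invertible. Then the first element is $1-\eps$. The second, multiplied on the right by $\eps$, is $8(2-\kappa)\eps\equiv-56\,\eps$. Thus $J$ contains both $1-\eps$ and $\eps$ modulo $p$, and $J=\Z G$.
\end{proof}

We now use the sphere embedding theorem \cite[Theorem~5.1A]{FQ}, in the form proved in~\cite{PRT}. Suppose that an immersed sphere in a 4-manifold with good fundamental group has vanishing intersection and self-intersection numbers with itself, and has a framed algebraically dual sphere. The theorem says that it is then homotopic to a locally flat embedded sphere with a geometric dual.

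The group $G$ is good, since it is virtually cyclic. As $W_1$ is spin, we can represent $f$ and $f'$ by framed immersions. Then $\mu(f)+\ol{\mu(f)}=\lambda(f,f)=0$, and in an oriented manifold this implies that the self-intersection number $\mu(f)$ vanishes. So $f$ is represented by an embedded sphere in $W_1$, with trivial normal bundle and with a geometric dual.

Perform surgery on this sphere to obtain $W$. The dual ensures that $\pi_1(W)=G$. The boundary has not changed, so we can glue the neighbourhood of $S_0$ back in. The closed manifold which results is simply connected and has Euler characteristic two. It is therefore homeomorphic to $S^4$ \cite[Theorem~10.1]{FQ}. Let $S\subset S^4$ be the image of $S_0$. It has one double point and knot group $G$.

The manifold $M_S$ is the result of surgery on $f$ in $M_1$. So it has fundamental group $G$, Euler characteristic $1$ and signature $1$, and
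\[
P:=\pi_2(M_S)=f^\perp/\Z Gf .
\]
This module is projective, being isomorphic to the orthogonal complement of the span of $f$ and $f'$ in $\pi_2(M_1)$.

\subsection{The obstruction to smoothing}

\begin{lemma}\label{lem:unit}
If $M_S$ is smoothable, then $\lambda(v,v)=1$ for some $v\in P$.
\end{lemma}

\begin{proof}
The eightfold cover of $M_S$ with fundamental group $\langle t\rangle$ has Euler characteristic and signature equal to $8$, so it is positive definite. By Lemma~\ref{lem:donaldson}, its form over $\Lambda$ is $I_8$. Hence the integral intersection pairing $\langle\,,\rangle$ on the second homology $P$ of the universal cover is positive definite, and has a vector $v$ of norm one.

For $g\in G$, either $\langle v,gv\rangle=0$ or $gv=\pm v$. The elements of the second kind form a subgroup. It contains no element of infinite order, since $P$ embeds in a free module. If it is nontrivial, it therefore contains the central involution $\zeta$ of $Q_8$. As $P$ is projective over $\Z[\langle\zeta\rangle]$, the equation $\zeta v=\pm v$ implies that $v=(1\pm\zeta)v'$ for some $v'$. But then $\langle v,v\rangle=2\langle v',v\rangle$ is even, a contradiction. So the subgroup is trivial, and $\lambda(v,v)=1$.
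\end{proof}

\begin{lemma}\label{lem:nounit}
No $v\in\pi_2(M_1)$ satisfies both $\lambda(v,f)=0$ and $\lambda(v,v)=1$.
\end{lemma}

\begin{proof}
Suppose that $v$ does, and write $\eps v=[w]e+[\xi]x+[\eta]y$ with $w,\xi,\eta\in\Gamma^3$. By~\eqref{eq:bracket},
\[
0=\lambda(\eps v,f)=\big(8\,w\cdot\ol a+p\xi_0-64\beta\eta_0\big)\eps+\xi_1\eps t+\xi_2\eps t^2 .
\]
Thus $\xi_1=\xi_2=0$ and
\begin{equation}\label{eq:perp}
8\,w\cdot\ol a=64\beta\eta_0-p\xi_0 .
\end{equation}
The equation $\lambda(\eps v,\eps v)=\eps$ now reads $w\cdot\ol w+\xi_0\ol\eta_0+\eta_0\ol\xi_0=1$.

Put $u=pw-8\eta_0a\in\Gamma^3\subset\Lambda^3$. Using \eqref{eq:beta} and \eqref{eq:perp} we compute
\[
u\cdot\ol u=p^2\big(w\cdot\ol w+\xi_0\ol\eta_0+\eta_0\ol\xi_0\big)=p^2,\qquad
8\,u\cdot\ol a=-64p\beta\eta_0-p^2\xi_0 .
\]
Since $p$ divides $\beta$, we have $u\cdot\ol a\equiv0$ modulo $p^2$. Also $u\equiv-8\eta_0a'$ modulo $p$. Lemma~\ref{lem:short} gives $\|u\|^2>p^2$, which contradicts $u\cdot\ol u=p^2$.
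\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemmas~\ref{lem:unit} and~\ref{lem:nounit}, the manifold $M_S$ is not smoothable. Hence neither is $S$. The blow-up $\widehat S$ is a locally flat embedded sphere in $\CP^2$, with knot group $\pi_1(M_S)=G$. If it were smooth in some smooth structure on $\CP^2$, then surgery on it would give a smooth structure on $M_S$.
\end{proof}

\begin{thebibliography}{FHMT07}

\bibitem[BF14]{BF} M.~Borodzik and S.~Friedl, \emph{On the algebraic unknotting number}, Trans. London Math. Soc. \textbf{1} (2014), 57--84.

\bibitem[COP16]{COP} J.~C.~Cha, K.~E.~Orr and M.~Powell, \emph{Whitney towers and abelian invariants of knots}, arXiv:1606.03608.

\bibitem[CG26]{CG} A.~Conway and D.~Galvin, \emph{Non-smoothable surfaces in the 4-sphere}, arXiv:2603.22202.

\bibitem[CM24]{CM} A.~Conway and A.~N.~Miller, \emph{Immersed surfaces with knot group $\Z$}, arXiv:2410.04635.

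\bibitem[CO25]{CO} A.~Conway and P.~Orson, \emph{Locally flat simple spheres in $\CP^2$}, Bull. London Math. Soc. \textbf{57} (2025).

\bibitem[CP23]{CP} A.~Conway and M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. \textbf{27} (2023), 739--821.

\bibitem[Don87]{Don} S.~K.~Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem[FQ90]{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[FHMT07]{FHMT} S.~Friedl, I.~Hambleton, P.~Melvin and P.~Teichner, \emph{Non-smoothable four-manifolds with infinite cyclic fundamental group}, Int. Math. Res. Not. (2007).

\bibitem[HT97]{HT} I.~Hambleton and P.~Teichner, \emph{A non-extended hermitian form over $\Z[\Z]$}, Manuscripta Math. \textbf{93} (1997), 435--442.

\bibitem[Jab26]{Jab} M.~Jab{\l}onowski, \emph{Topological stabilization and algebraic unknotting numbers of 2-knots}, arXiv:2612.06088.

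\bibitem[Kaw14]{Kaw} A.~Kawauchi, \emph{Splitting definite 4-manifolds with infinite cyclic fundamental group}, J. Knot Theory Ramifications \textbf{23} (2014).

\bibitem[Kne57]{Kne} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

\bibitem[Lev65]{Lev} J.~Levine, \emph{A characterization of knot polynomials}, Topology \textbf{4} (1965), 135--141.

\bibitem[Par78]{Par} R.~Parimala, \emph{Failure of a quadratic analogue of Serre's conjecture}, Amer. J. Math. \textbf{100} (1978), 913--924.

\bibitem[PRT25]{PRT} M.~Powell, A.~Ray and P.~Teichner, \emph{The 4-dimensional disc embedding theorem and dual spheres}, Selecta Math. \textbf{31} (2025); arXiv:2006.05209.

\bibitem[Qui86]{Qui} F.~Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24} (1986), 343--372.

\bibitem[Swa78]{Swa} R.~G.~Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. \textbf{237} (1978), 111--120.

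\bibitem[Zee65]{Zee} E.~C.~Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

\end{thebibliography}

\end{document}
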